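\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\title{Finite group actions and the rigidity of stable homotopy theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Orb}{Orb}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator*{\colim}{colim}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sph}{\mathbb{S}}
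\newcommand{\id}{\mathrm{id}}
\newcommand{\tors}{\mathrm{tors}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\begin{abstract}
We prove that every compactly generated $p$-complete stable homotopy theory satisfying a countability condition is determined by the triangulated homotopy categories of its objects with finite group actions, together with restrictions and conjugations. More generally, compatibility with finite group actions forces an exact functor on countable torsion categories to lift to the models. It follows that $v_n$-local equivariant stable homotopy theory, taken for all finite groups together, is rigid at every height and every prime, in both its telescopic and its $E(n)$-local form. We also show that for $n\geq 2$ the $T(n)$-local category has no algebraic symmetric monoidal model at any prime.
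\end{abstract}
\maketitle

\section*{Introduction}
\setcounter{section}{1}

Passing from a homotopy theory to its homotopy category discards the higher homotopies. If the theory is stable, then the homotopy category is triangulated, and the triangles remember some of what was lost. One would like to know when they remember everything. A stable homotopy theory is called \emph{rigid} if all models of its triangulated homotopy category are equivalent, and an inequivalent model is called \emph{exotic}.

Both behaviours occur. Schwede proved that spectra are rigid \cite{Sch07}. At the prime $2$, so are $K$-local spectra \cite{Roi07} and $K(1)$-local spectra \cite{Ish19}. On the other hand, there are exotic models for certain stable module categories \cite{Schl02,DS09} and for $E(n)$-local spectra at large primes \cite{Fra96,PP21}.

In the equivariant version of the question, one asks that equivalences also respect the Mackey structure. In this sense Patchkoria proved that $2$-local $G$-spectra are rigid for each finite group $G$ \cite{Pat16}, and Patchkoria and Roitzheim proved the same for their $v_1$-localisation \cite{PR20}. The latter paper also constructs exotic $v_1$-local models when $p\geq 5$ does not divide $|G|$, and it leaves open what happens at odd primes dividing $|G|$.

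Each of these rigidity theorems depends on detailed knowledge of the homotopy groups of a generator. No such knowledge is available for the $v_n$-localisation $L_n^f$ with $n\geq 2$, which differs from $E(n)$-localisation \cite{BHLS}. We show that none is needed once the finite group is allowed to vary. The Mackey structure then determines the model for reasons that have nothing to do with the particular theory.

For a stable $\infty$-category $\A$, let $\A^{BG}$ be the category of objects with an action of $G$. We call $\A$ \emph{countable} if $\Ho(\A)$ is equivalent to a countable category, and \emph{torsion} if every identity map has finite order. Our main result is the following.

\begin{theorem}\label{thm:lift}
Let $\A$ and $\B$ be idempotent complete stable $\infty$-categories, and assume that $\A$ is countable and torsion. Suppose that
\[
\Psi_G\colon \Ho(\A^{BG})\longrightarrow \Ho(\B^{BG})
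\]
are exact functors, one for each finite group $G$, which are compatible with restrictions to subgroups and with conjugations in the sense of Definition \ref{def:equivariant}. Then there is an exact functor of $\infty$-categories $\Phi\colon\A\to\B$ such that the functors $\Ho(\Phi)$ and $\Psi_1$ are isomorphic. In particular, if $\Psi_1$ is an equivalence, then $\A\simeq\B$.
\end{theorem}

Conversely, every exact $\Phi$ induces such a family, so the theorem characterises the functors that lift. It also applies to genuine equivariant theories. By an \emph{equivariant stable theory} we mean a system $G\mapsto\C(G)$ of presentable stable $\infty$-categories with restriction, conjugation and induction functors (Definition \ref{def:theory}). We write $\C(G)_{\tors}$ for the subcategory of rationally trivial objects. It is equivalent to the profinite completion of $\C(G)$, and it is all of $\C(G)$ if the theory is $p$-complete.

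\begin{theorem}\label{thm:rigid}
Let $\C$ and $\D$ be equivariant stable theories. Suppose that there are triangulated equivalences $\Psi_G\colon\Ho(\C(G))\to\Ho(\D(G))$ for all finite groups $G$, compatible with restrictions and conjugations. Let $G$ be a finite group such that $\C(G)$ is compactly generated and its compact objects form a countable category. Then there is an equivalence of $\infty$-categories
\[
\C(G)_{\tors}\simeq\D(G)_{\tors}
\]
which agrees with $\Psi_G$ on the homotopy category of compact objects.
\end{theorem}

This covers $K(n)$-local and $T(n)$-local spectral Mackey functors, as well as stable module categories over countable fields. For localisations of $G$-spectra we can include the rational part and obtain an equivariant equivalence. If $L$ is a smashing localisation of spectra, let $L\Sp_G$ be the category of genuine $G$-spectra all of whose fixed point spectra are $L$-local. For $L=L_1$ this is the category studied in \cite{PR20}.

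\begin{theorem}\label{thm:chromatic}
Let $L$ be a smashing localisation with $\pi_*L\Sph$ countable, for example $L_n^f$ or $L_n$ at any height and any prime. Let $\D$ be an equivariant stable theory with triangulated equivalences $\Ho(L\Sp_G)\simeq\Ho(\D(G))$ for all finite groups $G$, compatible with restrictions and conjugations. Then for every finite group $G$, the $G$-$\infty$-categories $G/H\mapsto L\Sp_H$ and $G/H\mapsto\D(H)$ are equivalent.
\end{theorem}

Our hypotheses involve all finite groups at once, whereas \cite{Pat16,PR20} fix one group. So our theorems do not contain those results, and we do not decide whether a single category $\Ho(L_n^f\Sp_G)$ is rigid.

The closest earlier results of comparable generality concern derivators and related structures, see Keller \cite{Kel91}, Franke \cite{Fra96}, Renaudin \cite{Ren09} and Arlin \cite{Arl20}. There, the homotopy categories of coherent arrows, squares and cubes are part of the data. Balmer and Dell'Ambrogio introduced \emph{Mackey $2$-functors} and showed that one obtains such a structure by restricting an additive derivator to finite groupoids \cite{BD20}. Theorem \ref{thm:lift} says that in the countable torsion case this restriction still determines the homotopy theory, although it sees no diagram with a non-invertible arrow.

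The idea of the proof is to store arrows in group actions. Suppose that $\A$ is $p$-local with $p$ odd. A map $f\colon A\to B$ determines an action of $O(2)$ on $A\oplus\Sigma B$. The two summands are the eigenspaces of a reflection, and the fundamental class of the circle acts by $f$. This exhibits the arrow category as a retract of $\A^{BO(2)}$, and hence the category of $m$-cubes as a retract of $\A^{BO(2)^m}$. On torsion objects, $O(2)$ is approximated by finite dihedral groups, so $\Psi$ can be used to transport coherent cubes from $\A$ to $\B$. Finally, all of $\A$ is encoded in one cube of countably infinite dimension. At the prime $2$ we replace $O(2)$ by an extension of a $2$-adic torus of rank seven. Beyond the first stem, the only fact about stable homotopy groups that we use is $\eta^4=0$.

At the end of the paper we turn to exotic models. Every exotic equivalence extends to the groups whose order is invertible. This explains the hypothesis $p\nmid|G|$ in \cite{PR20} and shows that the torsion hypothesis cannot be dropped. We also use group actions that exist inside the telescopic category to prove that, for $n\geq 2$ and every prime, $\Ho(\Sp_{T(n)})$ has no algebraic symmetric monoidal model (Theorem \ref{thm:telescope}).

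\bigskip
The plan of the paper is as follows. Section \ref{sec:background} fixes our terminology. In Section \ref{sec:arrows} we construct the retraction of group actions onto arrows.

\medskip
Section \ref{sec:calculation} contains the key calculation. It shows that the action of the fundamental class of a circle is preserved by $\Psi$, because it can be read off from a triangle of objects with an action of a finite cyclic group.

\medskip
In Section \ref{sec:lift} we prove Theorem \ref{thm:lift}, and in Section \ref{sec:equivalence} we deduce Theorems \ref{thm:rigid} and \ref{thm:chromatic}. Exotic models are the subject of Section \ref{sec:exotic}.

\section{Background and conventions}\label{sec:background}

We use the language of \cite{HTT,HA}. A \emph{stable category} is an idempotent complete stable $\infty$-category. We write $\A^X=\Fun(X,\A)$, and $u\colon\A^{BG}\to\A$ denotes the forgetful functor. Colimits and tensors with spectra are formed in $\Ind(\A)$, in a larger universe if necessary.

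An object is \emph{killed by $m$} if $m$ times its identity is zero in the homotopy category. Let $\A_p\subset\A$ consist of the objects killed by a power of $p$. We call $\A$ \emph{$p$-torsion} if $\A=\A_p$. A torsion category is the direct sum of its subcategories $\A_p$. A diagram on a finite poset in a $p$-torsion category is itself killed by a power of $p$, since it is a finite extension of diagrams supported at one vertex. A countable stable category is equivalent to a quasi-category with countably many simplices \cite[Proposition 5.4.1.2]{HTT}.

If $\E$ is compactly generated, then $\E_{\tors}$ is the Ind-completion of the category of those compact objects that are killed by a positive integer. The compact objects of $\E$ form a countable category as soon as $\E$ has countably many compact generators with countable graded morphism groups between them.

Let $\Orb$ be the $(2,1)$-category of finite groups and injective homomorphisms, where a $2$-cell $i\Rightarrow i'$ is an element $g$ of the target with $i'=gig^{-1}$.

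\begin{definition}\label{def:equivariant}
Let $\C$ and $\D$ be functors from $\Orb^{op}$ to stable categories and exact functors. An \emph{equivariant functor} $\Psi\colon\Ho(\C)\to\Ho(\D)$ is a pseudonatural transformation of diagrams of triangulated categories. Thus it consists of exact functors $\Psi_G\colon\Ho(\C(G))\to\Ho(\D(G))$ and isomorphisms of exact functors
\[
i^*\Psi_G\cong\Psi_H\, i^*\qquad\text{for all injections } i\colon H\to G,
\]
which respect identities, composition and the isomorphisms $i^*\cong i'^*$ given by $2$-cells.
\end{definition}

For stable categories $\A$ and $\B$, an \emph{equivariant functor from $\A$ to $\B$} means one for the diagrams $G\mapsto\A^{BG}$ and $G\mapsto\B^{BG}$. We then write $\psi=\Psi_1$ and often omit the group from $\Psi_G$. The definition has the following consequences.
\begin{itemize}
\item The isomorphism $u\Psi_GZ\cong\psi uZ$ in $\Ho(\B)$ commutes with the action of each $g\in G$.
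\item For a fixed finite group $K$, the functors $\Psi_{K\times G}$ form an equivariant functor from $\A^{BK}$ to $\B^{BK}$. We denote its restriction to $(\A^{BK})_p$ and $(\B^{BK})_p$ by $\Psi^K$.
\end{itemize}

\begin{definition}\label{def:theory}
An \emph{equivariant stable theory} is a functor $\C$ from $\Orb^{op}$ to presentable stable categories and colimit preserving functors, such that the restrictions $\res^G_H$ have left adjoints $\ind_H^G$ for which the double coset formula and the Wirthm\"uller isomorphism hold.
\end{definition}

In other words, each $G$-$\infty$-category $G/H\mapsto\C(H)$ is $G$-presentable and $G$-stable in the sense of \cite{Nar16,CLL}. This is the counterpart of a $G$-equivariant stable model category. Examples are $G\mapsto\E^{BG}$ and $G\mapsto\Sp_G\otimes\E$ for any presentable stable $\E$.

\medskip
{\bf Towers.} We will use two standard facts about a tower of $\infty$-categories $\cdots\to\mathcal X_2\to\mathcal X_1$. First, suppose that we have objects $x_k\in\mathcal X_k$ and isomorphisms in $\Ho(\mathcal X_k)$ between $x_k$ and the image of $x_{k+1}$. Then these data come from an object of the limit. Second, given two objects of the limit, any compatible family of isomorphisms between their images in the $\Ho(\mathcal X_k)$ comes from an equivalence. Neither lift is claimed to be unique.

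\section{Arrows as group actions}\label{sec:arrows}

We fix a prime $p$. Until the proof of Theorem \ref{thm:lift} at the end of Section \ref{sec:lift}, the stable categories $\A$ and $\B$ are $p$-torsion.

\subsection{The group} We choose a finite group $W$ acting on a free $\Z_p$-module $\Lambda$.
\begin{itemize}
\item If $p$ is odd, let $\Lambda=\Z_p$ and $W=\{\pm1\}$.
\item If $p=2$, let $\Lambda$ be the ring of Witt vectors of $\F_{128}$, which has rank $7$. Let $W=\F_{128}^\times\rtimes C_7$ act by Teichm\"uller representatives and Frobenius.
\end{itemize}
In both cases $|W|$ is prime to $p$ and $\Lambda^W=0$. Let $T$ be the topological abelian group $B\Lambda$, with $\Lambda$ regarded as discrete, and put
\[
\Gamma=T\rtimes W,\qquad R=(\Sigma^\infty\Gamma_+)^\wedge_p .
\]
A basis of $\Lambda$ gives a mod $p$ homology equivalence from a compact torus to $T$. Hence $\pi_0R=\Z_p[W]$, each $\pi_nR$ is a finitely generated $\Z_p$-module, and
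\[
E=H_*(T;\F_p)
\]
is the exterior algebra on $\Lambda/p$.

Let $d\in\pi_1\Sigma^\infty S^1_+$ be the fundamental class in the kernel of the augmentation. Each $\lambda\in\Lambda=\pi_1T$ defines a map of groups $S^1\simeq B\Z\to T$, and we write $d_\lambda\in\pi_1R$ for the image of $d$. The assignment $\lambda\mapsto d_\lambda$ is additive, and therefore $\Z_p$-linear. Moreover,
\begin{equation}\label{eq:relations}
wd_\lambda w^{-1}=d_{w\lambda},\qquad d_\lambda d_\mu=-d_\mu d_\lambda,\qquad d_\lambda^2\in\{0,\eta d_\lambda\}.
\end{equation}
The last relation holds because $d^2$ lies in the kernel of the augmentation, which in degree $2$ is generated by $\eta d$. Let $\OO\subset\pi_*R$ be the graded subring generated by $\Z_p[W]$ and the $d_\lambda$.

The group $\Gamma$ acts on $Q=\Sigma^\infty(\Gamma/W)_+=\Sigma^\infty T_+$, so $\OO$ acts on $E$. The element $d_\lambda$ acts by exterior multiplication with $\lambda$.

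\begin{lemma}\label{lem:data}
There are an integer $j\geq1$, idempotents $e_0,e_1,e_2\in\Z_p[W]$ and elements $\alpha\in e_0\OO_je_2$ and $\beta\in e_1\OO_je_0$ with the following properties.
\begin{enumerate}
\item $\beta\alpha=0$.
\item The augmentation $\Z_p[W]\to\Z_p$ sends $e_0$ to $1$, and it sends $e_1$ and $e_2$ to $0$.
\item The sequence $0\to e_2E\xrightarrow{\alpha}e_0E\xrightarrow{\beta}e_1E\to0$ is exact, and the image of $\alpha$ is the positive degree part of $e_0E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $e_0=|W|^{-1}\sum_w w$. For odd $p$ take $j=1$, $e_1=1-e_0$, $e_2=0$, $\alpha=0$ and $\beta=e_1d_1e_0$.

Now let $p=2$ and $j=6$. Over $\overline{\F}_2$, the group $\F_{128}^\times$ acts on $E_n$ by the characters $x\mapsto x^a$, where $0\leq a\leq127$ has exactly $n$ ones in its binary expansion. These $128$ characters are distinct, except that $a=0$ and $a=127$ both give the trivial one. Frobenius permutes the characters in $E_1$ transitively, and likewise those in $E_6$. So $E_1$ and $E_6$ are nontrivial absolutely irreducible $W$-modules, each occurring once in $E$, and $e_0E=E_0\oplus E_7$.

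The algebra $\F_2[W]$ is semisimple, and its idempotents lift to $\Z_2[W]$. Let $e_1$ and $e_2$ be primitive idempotents belonging to $E_6$ and $E_1$, respectively. Then (2) holds, $e_1E$ is a line in $E_6$, and $e_2E$ is a line in $E_1$. Choose sums $a$ and $b$ of sixfold products of the $d_\lambda$ such that $a\cdot e_2E=E_7$ and $b\cdot1$ spans $e_1E$. Then $\alpha=e_0ae_2$ and $\beta=e_1be_0$ satisfy (3).

Finally, $\OO_{12}$ is spanned over $\Z_2[W]$ by monomials of degree $12$ in seven classes $d_\lambda$. By \eqref{eq:relations}, each such monomial is divisible by $\eta^5$. As $\eta^4=0$, we get $\OO_{12}=0$, which proves (1).
\end{proof}

\subsection{The retraction} For $Z\in\A^{B\Gamma}$ and a right $R$-module $M$, we can form the homotopy orbits $M\otimes_\Gamma Z$. Since $uZ$ is killed by a power of $p$, we have $R\otimes_\Gamma Z\simeq uZ$. Thus $\OO$ acts on $uZ$ in $\Ho(\A)$, and $M\otimes_\Gamma Z$ lies in $\A$ if $M$ is perfect.

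Let $M_0$ be the cofibre of $\alpha\colon\Sigma^je_2R\to e_0R$, and let $M_1=\Sigma^{-j}e_1R$. By Lemma \ref{lem:data}(1), $\beta$ extends to a map $M_0\to M_1$. We fix such an extension and define
\[
r\colon\A^{B\Gamma}\longrightarrow\A^{[1]},\qquad r(Z)=(r_0Z\to r_1Z)=(M_0\otimes_\Gamma Z\to M_1\otimes_\Gamma Z).
\]
The projections of $R$ onto $e_0R$ and $e_1R$ give natural maps
\begin{equation}\label{eq:epsilon}
\varepsilon_0\colon uZ\to r_0Z,\qquad \varepsilon_1\colon\Sigma^{-j}uZ\to r_1Z,\qquad\text{with}\quad r(Z)\circ\varepsilon_0=\varepsilon_1\circ\beta
\end{equation}
in $\Ho(\A)$. In the other direction, we define
\[
s\colon\A^{[1]}\longrightarrow\A^{B\Gamma},\qquad s(A\to B)=A\times_B(Q\otimes B).
\]
Here $\Gamma$ acts trivially on $A$ and $B$, and $Q\to\Sph$ is the augmentation. The object $Q\otimes B$ lies in $\A$ because $Q$ is $p$-adically finite.

\begin{proposition}\label{prop:retract}
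There is an equivalence $rs\simeq\id$. If $Z=s(f)$, then the map $\alpha\colon\Sigma^je_2uZ\to e_0uZ$ is a split monomorphism in $\Ho(\A)$.
\end{proposition}

\begin{proof}
For a spectrum $Y$ with $\Gamma$-action, the formula for $r$ defines a map of spectra $r(Y)$. We have $r(Y\otimes A)\simeq r(Y)\otimes A$, and this depends only on the $p$-completion of $r(Y)$. So let us $p$-complete all spectra.

By Lemma \ref{lem:data}(2), $r(\Sph)$ is the arrow $\Sph\to0$. By Lemma \ref{lem:data}(3), the maps $r_0Q\to r_0\Sph$ and $r_0Q\to r_1Q$ are isomorphisms on mod $p$ homology. They are maps of bounded below spectra, and hence equivalences. Thus $r(Q)\to r(\Sph)$ is the map $(\Sph\xrightarrow{=}\Sph)\to(\Sph\to0)$ which is the identity on sources. We obtain
\[
rs(A\xrightarrow{f}B)\simeq(A\to0)\times_{(B\to0)}(B\xrightarrow{=}B)\simeq(A\xrightarrow{f}B),
\]
naturally in $f$.

Under this equivalence, $\varepsilon_0$ is the projection $uZ\to A$. It has a section, since $Q\to\Sph$ has a non-equivariant one. So the triangle $\Sigma^je_2uZ\to e_0uZ\to r_0Z$ splits.
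\end{proof}

The functors $r$ and $s$ are exact and natural in $\A$, and on diagram categories they are computed pointwise. For a finite set $N$, let $\PP(N)=[1]^N$ be its poset of subsets. Applying $r$ and $s$ in each coordinate gives functors
\[
r^N\colon\A^{B\Gamma^N}\longrightarrow\A^{\PP(N)}\qquad\text{and}\qquad s^N\colon\A^{\PP(N)}\longrightarrow\A^{B\Gamma^N}.
\]
Operations in different coordinates commute, so $r^Ns^N\simeq\id$.

\subsection{Approximation by finite groups} We use the discrete approximation of a torus familiar from \cite{DW94}. Let
\[
\Gamma_k=(p^{-k}\Lambda/\Lambda)\rtimes W,\qquad \Gamma_\infty=\bigcup_{k\geq1}\Gamma_k=(\Lambda[1/p]/\Lambda)\rtimes W.
\]
The Bockstein $K(\Lambda[1/p]/\Lambda,1)\to K(\Lambda,2)$ is $W$-equivariant. It induces a map $\rho\colon B\Gamma_\infty^N\to B\Gamma^N$ with fibre $BV$, where $V=\Lambda[1/p]^N$. We write $Z|_k$ for the restriction of $Z\in\A^{B\Gamma^N}$ to the finite group $\Gamma_k^N$.

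\begin{lemma}\label{lem:approx}
The functor $\rho^*\colon\A^{B\Gamma^N}\to\A^{B\Gamma_\infty^N}$ is fully faithful. Its essential image consists of those $Y$ for which every element of $(\Lambda[1/p]/\Lambda)^N$ acts as the identity of $uY$ in $\Ho(\A)$.
\end{lemma}

\begin{proof}
Objects in the image have this property because $T$ is connected. Conversely, let $Y$ have the property, and form the left Kan extension $\rho_!Y$ in $\Ind(\A)$. The unit $Y\to\rho^*\rho_!Y$ has underlying map $uY\to(uY)_{hV}$.

For $A\in\A$, the functor $\map(A,-)$ commutes with colimits in $\Ind(\A)$. The groups $\pi_*\map(A,uY)$ are trivial $V$-modules killed by a power of $p$. As $V$ is a rational vector space, its higher homology with these coefficients vanishes. The homotopy orbit spectral sequence shows that the unit is an equivalence. In particular, $\rho_!Y$ takes values in $\A$. Since $\rho^*$ is conservative, a triangle identity shows that the counit is an equivalence on $\A^{B\Gamma^N}$.
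\end{proof}

\section{The calculation}\label{sec:calculation}

From now on, $\Psi$ is an equivariant functor from $\A$ to $\B$.

\begin{definition}
Let $Z\in\A^{B\Gamma^N}$ and $k\geq1$. A \emph{$k$-partner} of $Z$ is an object $Z'\in\B^{B\Gamma^N}$ with an isomorphism
\[
\theta_k\colon Z'|_k\xrightarrow{\ \cong\ }\Psi(Z|_k)\qquad\text{in }\Ho(\B^{B\Gamma_k^N}).
\]
A \emph{partner} is an object $Z'$ with isomorphisms $\theta_k$ for all $k$ which are compatible under restriction. Maps $\phi\colon Z\to Y$ and $\phi'\colon Z'\to Y'$ \emph{correspond} if $\theta_k\circ\phi'|_k=\Psi(\phi|_k)\circ\theta_k$ for the relevant values of $k$.
\end{definition}

We use $\theta_k$ to identify $uZ'$ with $\psi uZ$. Although the classes $d_\lambda$ do not come from any finite group, they turn out to be respected by this identification.

\begin{lemma}\label{lem:circle}
Let $Z'$ be a $k$-partner of $Z\in\A^{B\Gamma}$, and suppose that $p^k$ kills $U=uZ$. Then the isomorphism $uZ'\cong\psi U$ commutes with the action of $\OO$.
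\end{lemma}

\begin{proof}
It commutes with the action of $W\subset\Gamma_k$, and $\Z_p$ acts through $\Z/p^k$. It remains to show that $d'_\lambda=\psi(d_\lambda)$, where $d_\lambda\colon\Sigma U\to U$ and $d'_\lambda\colon\Sigma\psi U\to\psi U$ denote the operators of $Z$ and $Z'$.

\medskip
{\bf The circle as a cone.} Let $C\subset S^1$ be the subgroup of order $p^k$, with its standard generator $t$. The equivariant cell structure of $S^1$ gives a triangle
\begin{equation}\label{eq:triangle}
C_+\otimes U\xrightarrow{\,t-1\,}C_+\otimes U\xrightarrow{\ \iota\ }S^1_+\otimes U\xrightarrow{\ \partial\ }\Sigma C_+\otimes U
\end{equation}
in $\Ho(\A^{BC})$, where $C$ acts on the left factors only. The classes $1$ and $d$ identify the underlying object of $S^1_+\otimes U$ with $U\oplus\Sigma U$. The map $u\partial$ vanishes on $U$. On $\Sigma U$ it is, up to sign, the diagonal $\Sigma U\to\bigoplus_C\Sigma U$, which is a split monomorphism. The same applies to $\psi U$ in $\B$.

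Let $\gamma\colon C_+\otimes\psi U\to\Psi(C_+\otimes U)$ be adjoint to the image under $\psi$ of the unit $U\to u(C_+\otimes U)$. Since $u\Psi\cong\psi u$ respects the action of $C$, the underlying map of $\gamma$ is the canonical isomorphism $\bigoplus_C\psi U\cong\psi(\bigoplus_CU)$. Thus $\gamma$ is an isomorphism. It commutes with $t-1$, because maps out of induced objects are determined by their underlying maps. As $\Psi$ is exact, the pair $(\gamma,\gamma)$ extends to an isomorphism of triangles, with third component
\[
\omega\colon S^1_+\otimes\psi U\longrightarrow\Psi(S^1_+\otimes U).
\]
We fix one such $\omega$. Its compatibility with $\iota$ and $\partial$ shows that
\[
u\omega=\begin{pmatrix}1&c\\0&1\end{pmatrix}\colon\ \psi U\oplus\Sigma\psi U\longrightarrow\psi U\oplus\Sigma\psi U
\]
for some $c\colon\Sigma\psi U\to\psi U$.

\medskip
{\bf Comparing the operators.} Let $\lambda\in\Lambda\smallsetminus p\Lambda$. Consider the injection $C\to\Gamma_k$ which sends $t$ to $p^{-k}\lambda$, and let $Y$ and $Y'$ be the restrictions of $Z$ and $Z'$ along it. Then $\theta_k$ identifies $Y'$ with $\Psi Y$, compatibly with our identification of the underlying objects.

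By naturality of the Bockstein, $BC\to B\Gamma$ factors through the map $BS^1\to B\Gamma$ defined by $\lambda$. The resulting circle actions give $C$-equivariant maps
\[
\mu\colon S^1_+\otimes U\to Y,\qquad \mu'\colon S^1_+\otimes\psi U\to Y',
\]
with $u\mu=(1,d_\lambda)$ and $u\mu'=(1,d'_\lambda)$. Both $\mu'\iota$ and $\Psi(\mu)\omega\iota$ are adjoint to the identity of $\psi U$. Hence
\[
\mu'-\Psi(\mu)\omega=\phi\,\partial\qquad\text{for some }\phi\colon\Sigma C_+\otimes\psi U\to Y'.
\]
The components of $u\phi$ have the form $t^n\phi_0$ for one map $\phi_0\colon\Sigma\psi U\to\psi U$. They all equal $\phi_0$, since the action of $C$ on $Y'$ extends to the connected group $S^1$. So $u(\phi\partial)=(0,\pm p^k\phi_0)=0$. Therefore $u\mu'=\psi(u\mu)\circ u\omega$, which means that
\begin{equation}\label{eq:error}
d'_\lambda=\psi(d_\lambda)+c.
\end{equation}

\medskip
{\bf The error term vanishes.} The map $c$ does not depend on $\lambda$, while the other two terms of \eqref{eq:error} are additive in $\lambda$. We have $\sum_{w\in W}w\lambda=0$, so summing over $W$ gives $|W|\cdot c=0$. Since also $p^kc=0$, we conclude that $c=0$. The elements of $\Lambda\smallsetminus p\Lambda$ generate $\Lambda$, and the lemma follows.
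\end{proof}

\begin{lemma}\label{lem:arrow}
Let $f\colon A_0\to A_1$ be an object of $\A^{[1]}$ killed by $p^k$, and let $Z'$ be a $k$-partner of $s(f)$. Then the maps $\varepsilon_0',\varepsilon_1'$ of \eqref{eq:epsilon} for $Z'$ are split epimorphisms, and there are unique isomorphisms
\[
\kappa_i\colon r_iZ'\xrightarrow{\ \cong\ }\psi A_i\qquad\text{with}\quad\kappa_i\varepsilon'_i=\psi(\varepsilon_i).
\]
They identify $r(Z')$ with $\psi(f)$ in $\Ho(\B)$, and they are natural for corresponding maps.
\end{lemma}

\begin{proof}
Let $U=us(f)$. By Proposition \ref{prop:retract}, $A_0$ is the cokernel of the split monomorphism $\alpha\colon\Sigma^je_2U\to e_0U$, and $A_1$ is the summand $\Sigma^{-j}e_1U$. The additive functor $\psi$ preserves these descriptions.

By Lemma \ref{lem:circle}, the operators $e_0,e_1,e_2,\alpha,\beta$ of $Z'$ are the images under $\psi$ of those of $s(f)$. So $\alpha$ is also a split monomorphism for $Z'$, and its cone $r_0Z'$ is its cokernel. This gives $\kappa_0$ and $\kappa_1$. The remaining assertions can be checked after composing with the epimorphisms $\varepsilon'_i$. There they follow from \eqref{eq:epsilon} and the naturality of the $\varepsilon_i$.
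\end{proof}

We pass from arrows to cubes one coordinate at a time. Let $N=N'\sqcup\{n\}$, and view a cube $D\in\A^{\PP(N)}$ as a map $D_0\to D_1$ of $N'$-cubes.

\begin{corollary}\label{cor:face}
Suppose that $p^k$ kills $D$, and let $Z'$ be a $k$-partner of $s^ND$. Form $r_0Z'$ and $r_1Z'$ in the coordinate $n$. Then $r_iZ'$ is a $k$-partner of $s^{N'}D_i$, naturally for corresponding maps, and $r_0Z'\to r_1Z'$ corresponds to $s^{N'}D_0\to s^{N'}D_1$. If $Z'$ is a partner, then these structures are compatible as $k$ increases, so that $r_iZ'$ is a partner of $s^{N'}D_i$.
\end{corollary}

\begin{proof}
Put $K=\Gamma_k^{N'}$. The arrow $(s^{N'}D_0\to s^{N'}D_1)|_k$ in $(\A^{BK})_p$ is killed by $p^k$. The restriction of $Z'$ to $K\times\Gamma$ is a $k$-partner, with respect to $\Psi^K$, of the image of this arrow under $s$. Lemma \ref{lem:arrow} for $\Psi^K$ now provides the required isomorphisms in $\Ho(\B^{BK})$. If $Z'$ is a partner, then the restriction of the isomorphism for $k+1$ satisfies the equation which characterises the one for $k$.
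\end{proof}

\begin{proposition}\label{prop:cube}
Let $N$ be a finite ordered set, let $D\in\A^{\PP(N)}$ be killed by $p^k$, and let $Z'$ be a $k$-partner of $s^ND$. Then there is an isomorphism
\[
\kappa\colon r^NZ'\cong\psi\circ D\qquad\text{in }\Fun(\PP(N),\Ho(\B)),
\]
natural for maps of cubes $\phi$ together with maps corresponding to $s^N\phi$. On the face $D_0$ which omits the largest element of $N$, it is the isomorphism associated with $r_0Z'$. For a partner, it does not depend on $k$.
\end{proposition}

\begin{proof}
For $N=\emptyset$ take $\theta_k$. Otherwise apply Corollary \ref{cor:face} to the largest element of $N$, and define $\kappa$ on the two faces by induction. The naturality in the induction hypothesis shows that $\kappa$ commutes with the edges joining the faces. The other assertions are inherited from the corollary.
\end{proof}

\section{The lift}\label{sec:lift}

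\subsection{Transporting cubes}

\begin{lemma}\label{lem:partner}
Every $Z\in\A^{B\Gamma^N}$ has a partner. Any two partners are related by an equivalence corresponding to the identity of $Z$.
\end{lemma}

\begin{proof}
We have $\B^{B\Gamma_\infty^N}\simeq\lim_k\B^{B\Gamma_k^N}$. By the facts on towers in Section \ref{sec:background}, the objects $\Psi(Z|_k)$ come from an object $Y$ of this limit, and any two choices are compatibly equivalent. Elements of $(\Lambda[1/p]/\Lambda)^N$ act as the identity on $uZ$ in $\Ho(\A)$, and hence also on $uY\cong\psi uZ$. Both claims now follow from Lemma \ref{lem:approx}.
\end{proof}

For subsets $I$ and $J$, let $\square(I,J)$ be the square of inclusions with vertices $I\cap J$, $I$, $J$ and $I\cup J$.

\begin{lemma}\label{lem:pushout}
Let $D\in\A^{\PP(N)}$, let $Z'$ be a partner of $s^ND$, and put $D'=r^NZ'$. If $D$ sends $\square(I,J)$ to a pushout, then so does $D'$.
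\end{lemma}

\begin{proof}
Let $N_1=I\smallsetminus J$ and $N_2=N\smallsetminus N_1$. Define an $N_2$-cube $F$ as the cofibre of $D(-)\to D(N_1\cup-)$, and define $F'$ in the same way from $D'$. The hypothesis says that $F(I\cap J)\to F(J)$ is an equivalence, and we need the same for $F'$.

Choose $k$ such that $p^k$ kills both $D$ and $F$, and put $K=\Gamma_k^{N_2}$. We apply Proposition \ref{prop:cube} to $\Psi^K$ and the $N_1$-cube $(s^{N_2}D)|_k$. This gives an isomorphism
\[
(r^{N_1}Z')|_k\cong\Psi\big((s^{N_2}D)|_k\big)
\]
of $N_1$-cubes in $\Ho(\B^{BK})$. Let $Y'\in\B^{B\Gamma^{N_2}}$ be the cofibre of the map from the first to the last vertex of $r^{N_1}Z'$. Since $\Psi_K$ is exact, there is an isomorphism $Y'|_k\cong\Psi((s^{N_2}F)|_k)$. So $Y'$ is a $k$-partner of $s^{N_2}F$. A second application of Proposition \ref{prop:cube} gives $F'\simeq r^{N_2}Y'\cong\psi\circ F$ as cubes in $\Ho(\B)$, which proves the claim.
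\end{proof}

Let $\PP$ be the poset of finite subsets of a countably infinite set.

\begin{proposition}\label{prop:infinite}
For every functor $D\colon\PP\to\A$ there is a functor $D'\colon\PP\to\B$ such that
\begin{enumerate}
\item $D'\cong\psi\circ D$ in $\Fun(\PP,\Ho(\B))$;
\item if $D$ sends $\square(I,J)$ to a pushout, then so does $D'$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\PP$ as the union of the $\PP(N_m)$, where $N_m=\{1,\dots,m\}$. Let $D^m$ be the restriction of $D$ to $\PP(N_m)$, and choose a partner $Z'_m$ of $s^{N_m}D^m$. By Corollary \ref{cor:face}, the object $r_0Z'_{m+1}$ is another partner of $s^{N_m}D^m$. Using Lemma \ref{lem:partner}, choose equivalences $r_0Z'_{m+1}\simeq Z'_m$ corresponding to the identity.

These equivalences identify $r^{N_m}Z'_m$ with a face of $r^{N_{m+1}}Z'_{m+1}$. So the cubes $r^{N_m}Z'_m$ come from an object $D'$ of $\B^{\PP}\simeq\lim_m\B^{\PP(N_m)}$. The isomorphisms $\kappa$ of Proposition \ref{prop:cube} are compatible with these identifications, by their naturality and their behaviour on faces. This proves (1), and (2) is Lemma \ref{lem:pushout}.
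\end{proof}

\subsection{From cubes to functors} Every $\infty$-category is a localisation of a poset \cite[Tag 02MD]{Ker}. We need an explicit form of this fact, and we obtain it from Segal's unravelling construction \cite{Seg68}.

For a simplicial set $X$, let $P(X)$ be the set of pairs $(F,\sigma)$, where $F\subset\N$ is finite and nonempty and $\sigma\colon\Delta^F\to X$ is a simplex. We put $(F,\sigma)\leq(F',\sigma')$ if $F\subset F'$ and $\sigma=\sigma'|_{\Delta^F}$. For each $x\in P(X)$, the set ${\downarrow}x=\{y\mid y\leq x\}$ is finite. The last vertex map
\[
\tau\colon P(X)\longrightarrow X
\]
sends $(F_0,\sigma_0)\leq\dots\leq(F_n,\sigma_n)$ to the simplex $\sigma_n(\max F_0,\dots,\max F_n)$. For a poset $O$, let $\Ch(O)$ be its poset of nonempty finite chains.

\begin{lemma}\label{lem:localisation}
For every $\infty$-category $\E$, the functor $\tau^*\colon\E^X\to\E^{P(X)}$ is fully faithful. Its essential image consists of the functors which invert every arrow that $\tau$ sends to a degenerate edge. The same holds for $\max\colon\Ch(O)\to O$.
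\end{lemma}

\begin{proof}
Let $f\colon O'\to O$ be a map of posets such that each fibre $f^{-1}(v)$ is weakly contractible and cofinal in $f^{-1}({\downarrow}v)$. We claim that the conclusion holds for $f$. By the Yoneda embedding we may assume that $\E$ is cocomplete. Then the left Kan extension $f_!$ is given by colimits over the fibres. Its counit is therefore an equivalence, and so is its unit on functors which invert the arrows in the fibres. This proves the claim.

The claim applies to $\max$. Indeed, the fibre over $v$ has the least element $\{v\}$, and its part above a chain $c\subset{\downarrow}v$ has the least element $c\cup\{v\}$.

Next, order $O=\N\times[n]$ by declaring $(a,i)<(b,i')$ if $a<b$ and $i\leq i'$. Then $P(\Delta^n)=\Ch(O)$, and $\tau$ is the composite of $\max$ with the projection $O\to[n]$. The claim also applies to this projection, since its fibres and the relevant parts of them are nonempty and totally ordered. So the lemma holds for $X=\Delta^n$.

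The set of $n$-simplices of the nerve of $P(X)$ is $\coprod_{F_0\subset\dots\subset F_n}X(\Delta^{F_n})$. Thus this nerve preserves colimits and monomorphisms in $X$. The general case follows by induction over the skeleta of $X$ and passage to the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lift}]
The category $\A$ is the direct sum of the $\A_p$, and $\Psi$ restricts to an equivariant functor from $\A_p$ to $\B_p$. So we may assume that $\A$ and $\B$ are $p$-torsion. We may also assume that $\A$ has countably many simplices. Then $P=P(\A)$ is countably infinite.

Let $\PP$ be the poset of finite subsets of $P$, and embed $P$ into $\PP$ by $x\mapsto{\downarrow}x$. Let $D\colon\PP\to\A$ be the left Kan extension of $\tau\colon P\to\A$. It exists because only finite colimits are involved. If $I$ is downward closed, then $D(I)=\colim_I\tau$. Hence $D$ sends $\square(I,J)$ to a pushout whenever $I$ and $J$ are downward closed.

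Choose $D'$ as in Proposition \ref{prop:infinite}. By part (1), $D'$ inverts every arrow that $D$ inverts. So Lemma \ref{lem:localisation} gives a functor $\Phi\colon\A\to\B$ with $\Phi\tau\simeq D'|_P$. Then $\Phi\tau\cong\psi\tau$ as functors to $\Ho(\B)$. The same lemma with $\E=\Ho(\B)$ shows that $\Ho(\Phi)\cong\psi$.

It remains to prove that $\Phi$ is exact. It preserves zero objects because $\psi$ does. Let $\sigma\colon[1]^2\to\A$ be a square. An injective order preserving map $[1]^2\to\N$ embeds $\Ch([1]^2)$ as a downward closed subset of $P$, on which $\tau$ equals $\sigma\circ\max$. For $v\in[1]^2$, let $I_v\in\PP$ be the set of chains contained in ${\downarrow}v$. These sets are downward closed, and $I_{00}=I_{01}\cap I_{10}$.

For every chain $c$, the functor $D$ inverts the inclusion ${\downarrow}c\subset I_{\max c}$, by the cofinality noted in the proof of Lemma \ref{lem:localisation}. Therefore $D'$ inverts it as well. Since $\max^*$ is fully faithful, we obtain equivalences of squares
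\[
D(I_\bullet)\simeq\sigma\qquad\text{and}\qquad D'(I_\bullet)\simeq\Phi\sigma.
\]
Both $D$ and $D'$ send $\square(I_{01},I_{10})$ to a pushout. If $\sigma$ is a pushout, then $D$ inverts the inclusion $I_{01}\cup I_{10}\subset I_{11}$. So $D'$ inverts it too, and $\Phi\sigma$ is a pushout.

Finally, an exact functor of stable categories which induces an equivalence of homotopy categories is an equivalence.
\end{proof}

\section{The equivalence}\label{sec:equivalence}

\subsection{General equivariant theories} Let $\C$ be an equivariant stable theory and $G$ a finite group. The groupoid of maps $1\to K$ in $\Orb$ is $BK$. So restriction along $G\to G\times K$ refines to a functor
\[
b\colon\C(G\times K)\longrightarrow\C(G)^{BK},
\]
naturally in $K\in\Orb$.

\begin{lemma}\label{lem:borel}
The functor $b$ exhibits $\Ho(\C(G)^{BK})$ as the Verdier quotient of $\Ho(\C(G\times K))$ by the kernel of $\res^{G\times K}_G$.
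\end{lemma}

\begin{proof}
Since $ub=\res^{G\times K}_G$, the functor $b$ has the stated kernel and preserves limits and colimits. Its left adjoint $b_!$ sends $K_+\otimes A$ to $\ind_G^{G\times K}A$. On this object the unit $\id\to bb_!$ has underlying map
\[
\bigoplus_KA\longrightarrow\res^{G\times K}_G\ind_G^{G\times K}A,
\]
which is an equivalence by the double coset formula. The objects $K_+\otimes A$ generate $\C(G)^{BK}$ under colimits. Hence $b_!$ is fully faithful, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
The equivalences $\Psi_{G\times K}$ preserve the kernels in Lemma \ref{lem:borel}, so they descend to the quotients. Natural transformations descend uniquely along Verdier quotients. We therefore obtain an equivariant functor from $\C(G)$ to $\D(G)$ whose value at the trivial group is $\Psi_G$.

Compactness and generation are properties of the triangulated category, so $\D(G)$ is compactly generated. Let $\A\subset\C(G)$ and $\B\subset\D(G)$ consist of the compact objects killed by a positive integer. Our equivariant functor restricts to one from $\A$ to $\B$, and $\Psi_G\colon\Ho(\A)\to\Ho(\B)$ is an equivalence. Theorem \ref{thm:lift} lifts it to an equivalence $\A\simeq\B$, and we pass to Ind-completions.
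\end{proof}

\subsection{Localisations of $G$-spectra} The groups $\pi_*L_n^f\Sph$ are countable because $L_n^f\Sph$ can be built from countably many cells. The groups $\pi_*L_n\Sph$ are countable because $L_n\Sph$ is a retract of a finite stage of its $E(n)$-Adams tower \cite[Chapter 8]{Rav92}. If $\pi_*L\Sph$ is countable, then by the tom Dieck splitting so are the graded morphism groups between the localised orbits in $L\Sp_H$. Thus Theorem \ref{thm:rigid} applies to every $L\Sp_H$.

To obtain an equivariant equivalence, we follow the isotropy separation strategy of \cite{Pat16,PR20}. Theorem \ref{thm:rigid} takes the place of the computations there.

\begin{proof}[Proof of Theorem \ref{thm:chromatic}]
Let $\Psi$ denote the given equivalences, and put $X_H=\Psi_H(L\Sph_H)$. These objects are compatible under restriction. Since $\Psi$ commutes with restriction, it also commutes with induction. So the objects $\ind_K^HX_K$ for $K\leq H$ are compact generators of $\D(H)$.

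Genuine $G$-spectra form the free $G$-presentable $G$-stable $G$-$\infty$-category on one object \cite{CLL}. Hence there is a $G$-functor with components
\[
F_H\colon\Sp_H\longrightarrow\D(H),\qquad H\leq G,
\]
which commutes with colimits and induction and sends $\Sph_H$ to $X_H$. We claim that for all $Y\in\Sp_H$, the map
\begin{equation}\label{eq:unit}
Y^H=\map(\Sph_H,Y)\longrightarrow\map(X_H,F_HY)
\end{equation}
is an $L$-localisation.

Granting this, let $U_H$ be the right adjoint of $F_H$. The claim for all subgroups of $H$ says that the unit $Y\to U_HF_HY$ is the localisation onto $L\Sp_H$. The functor $U_H$ is conservative, because the image of $F_H$ contains a set of generators. So $F_H$ inverts $L$-equivalences and induces an equivalence $L\Sp_H\simeq\D(H)$, as required.

We prove the claim by induction on $|H|$. Since $X_H$ is compact and $L$ is smashing, the objects $Y$ for which it holds form a localising subcategory. By the Wirthm\"uller isomorphism and the induction hypothesis, this subcategory contains all objects induced from proper subgroups. It remains to treat $Y=\widetilde E\mathcal F$, where $\mathcal F$ is the family of proper subgroups of $H$.

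In both $L\Sp_H$ and $\D(H)$, let $\ell$ be the localisation away from the compact generators indexed by $K\neq H$. It preserves colimits. The object $F_H\widetilde E\mathcal F$ restricts to zero on proper subgroups, and $F_H(E\mathcal F_+)$ is built from these generators. So $F_H\widetilde E\mathcal F\simeq\ell X_H$, and \eqref{eq:unit} is the unit map
\[
\Sph\longrightarrow R'=\End(\ell X_H).
\]
The corresponding ring spectrum for $L\Sp_H$ is $\End(\ell L\Sph_H)\simeq L\Sph$. The equivalence $\Psi_H$ gives a ring isomorphism $\pi_*R'\cong\pi_*L\Sph$. Hence the rationalisations of $R'$ and $L\Sph$ are both $H\Q$ or both zero.

For the torsion part, let $\Phi\colon(L\Sp_H)_{\tors}\simeq\D(H)_{\tors}$ be the equivalence of Theorem \ref{thm:rigid}, and let $M$ be the fibre of $\Sph\to H\Q$. The object $M\otimes L\Sph_H$ is a sequential colimit of compact torsion objects. It is also the universal torsion object mapping to $L\Sph_H$. These two facts give
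\[
\Phi(M\otimes L\Sph_H)\cong\Psi_H(M\otimes L\Sph_H)\cong M\otimes X_H.
\]
On torsion objects, $\ell$ is the localisation away from the reductions of the same generators modulo positive integers. The functor $\Phi$ matches these compact objects, so it commutes with $\ell$. We get an equivalence of ring spectra
\[
\End(M\otimes\ell L\Sph_H)\simeq\End(M\otimes\ell X_H).
\]
These are the profinite completions of $L\Sph$ and $R'$. An equivalence of ring spectra preserves the unit, so $\Sph/m\to R'/m$ is an $L$-localisation for all $m\geq1$.

It follows that both $M\otimes R'$ and $H\Q\otimes R'$ are $L$-local, and hence so is $R'$. The induced map $L\Sph\to R'$ is an equivalence rationally and modulo every $m$. So it is an equivalence, and the claim is proved.
\end{proof}

\section{Exotic models}\label{sec:exotic}

\subsection{Groups of invertible order} The following form of Maschke's theorem shows which groups carry no information about the model.

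\begin{proposition}\label{prop:maschke}
Let $\A$ and $\B$ be stable categories and $\psi\colon\Ho(\A)\to\Ho(\B)$ an exact functor. Then $\psi$ extends to an equivariant functor defined on those finite groups whose order acts invertibly on $\A$ and $\B$.
\end{proposition}

\begin{proof}
Let $G$ be such a group. The functor $\Ho(\A^{BG})\to\Fun(BG,\Ho(\A))$ is fully faithful, because the homotopy fixed point spectral sequences for the mapping spectra are concentrated on the zero line. It is essentially surjective, because every object of the target is a retract of an induced one.

Likewise, a triangle in $\Ho(\A^{BG})$ is a retract of the triangle induced from its underlying triangle. So it is distinguished if and only if its underlying triangle is. The same holds for $\B$, and we can take $\Psi_G=\Fun(BG,\psi)$.
\end{proof}

For rational categories the proposition applies to all finite groups. Rizzardo and Van den Bergh found exotic models of graded fields over $\Q(x_1,\dots,x_n)$ \cite{RV19}. So Theorems \ref{thm:lift} and \ref{thm:rigid} fail without the restriction to torsion objects.

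For $p$-local categories it applies to all groups of order prime to $p$, which is the range of the exotic models of \cite{PR20}. By Theorem \ref{thm:rigid}, none of the exotic equivalences for stable module categories in \cite{Schl02,DS09}, or for $E(n)$-local spectra with $n\geq1$ in \cite{Fra96,PP21}, extends to all finite groups. In the first case the two categories are torsion and inequivalent. In the second case the mapping spectra of the algebraic model are $H\Z$-modules, whereas $\End(L_n\Sph/p)$ is not.

\subsection{The telescopic category} At large primes, the algebraic models of the $E(n)$-local category can be made symmetric monoidal \cite{Bar23}. We finish by showing that nothing of this kind exists for the $T(n)$-local category. Here only one homotopy category is involved, and the group actions come from Galois extensions inside it. We use three known results.
\begin{enumerate}
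\item The $T(n)$-local sphere has a sequence $A_2\to A_3\to\cdots$ of faithful Galois extensions with compatible actions of their Galois groups $U_k=(\Z/p^k)^\times$ \cite{CSY}. In particular, $A_k$ is dualisable and separable, and the canonical map $A_k\otimes A_k\to\prod_{U_k}A_k$ is an equivalence \cite{Rog08}.
\item For $n\geq2$, the colimit $A_\infty$ is not faithful. That is, $A_\infty\otimes Y=0$ in $\Sp_{T(n)}$ for some $Y\neq0$ \cite[Section 1.1]{BHLS}.
\item Let $\D$ be a stably symmetric monoidal $\infty$-category. Every commutative separable algebra in $\Ho(\D)$ lifts to a commutative algebra in $\D$. The space of algebra maps between two such lifts is equivalent to the set of algebra maps in $\Ho(\D)$ \cite[Introduction]{Ram23}.
\end{enumerate}

\begin{theorem}\label{thm:telescope}
Let $n\geq2$ and let $p$ be any prime. Let $\D$ be a presentably symmetric monoidal stable category which receives a symmetric monoidal left adjoint from the derived $\infty$-category of $\Z$. Then there is no exact symmetric monoidal equivalence $\Ho(\Sp_{T(n)})\simeq\Ho(\D)$.
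\end{theorem}

\begin{proof}
Suppose that there is one. By (3), the image of the sequence $(A_k)$ lifts, together with the group actions, to commutative algebras in $\D$. We keep the names $A_k$ and $Y$ for the objects of $\D$. The properties listed in (1) and (2) still hold, since they can be expressed in the tensor triangulated category. For the same reason $Y/p\neq0$.

The kernel $C_k$ of $U_k\to U_2$ is cyclic of order $p^{k-2}$, generated by $1+p^2$. Let $\Z$ act on each $A_k$ through this element. The map $A_2\to A_k^{hC_k}$ is an equivalence. Indeed, after tensoring with the faithful dualisable object $A_k$ it becomes the equivalence $A_k\otimes A_2\simeq\prod_{U_2}A_k$.

The fibre of $B\Z\to BC_k$ is the circle $S_k=\mathbb R/p^{k-2}\Z$. Since $\D$ is $\Z$-linear, we have
\[
A_k^{h\Z}\simeq\big(A_k\otimes C^*(S_k;\Z)\big)^{hC_k}.
\]
The group $C_k$ acts trivially on the cohomology of $S_k$. So the Postnikov sequence $\Z\to C^*(S_k;\Z)\to\Sigma^{-1}\Z$ gives cofibre sequences
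\[
A_2\longrightarrow A_k^{h\Z}\longrightarrow\Sigma^{-1}A_2,
\]
compatibly in $k$. The transition maps on the third term are multiplication by $p$, because $S_{k+1}\to S_k$ has degree $p$. As $(-)^{h\Z}$ is a finite limit, passing to the colimit gives $A_2/p\simeq A_\infty^{h\Z}/p$. Now $A_\infty\otimes Y=0$ implies $A_2\otimes Y/p=0$. This contradicts the faithfulness of $A_2$.
\end{proof}

\end{document}
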